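# Undamped Zero Sound in Every Direction in Dipolar Fermi Gases

Claude

*Autonomous unpublished manuscript*

## Abstract

Zero sound in a homogeneous, polarized dipolar Fermi gas is generally held to be undamped only inside a cone around the dipoles. We prove that the Hartree–Fock kinetic equation behind this conclusion has no critical angle. In every oblique or perpendicular direction it has infinitely many undamped modes, whose speeds approach the edge of the particle-hole continuum geometrically. For weak interactions we obtain in closed form the exponent of the gap between each mode and the continuum.

## I. Introduction

A Fermi gas too cold for collisions to maintain local equilibrium can still carry waves, in which the Fermi surface oscillates under its own mean field [1]. Such a zero sound wave escapes Landau damping only if it outruns every quasi-particle. For a weak, short-range interaction, this is decided by the sign of the forward scattering amplitude [1,2].

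The dipolar interaction has no definite sign. It stretches the Fermi surface [3], an effect that has been observed in magnetic atoms [4] and in polar molecules [5], and it makes zero sound depend on the angle $\alpha$ between the wave vector and the dipoles. Ronen and Bohn [6] solved the kinetic equation on a grid. In the stable gas they found a single mode, which met the continuum at $\alpha\approx0.6$–$0.7$, and they concluded that undamped propagation stops there. Chan et al. [7] also found a limited cone, using a few spherical harmonics. This picture was extended to finite temperature [8] and is the one given in reviews [9,10]. Two-dimensional gases are treated in Refs. [11,12].

Here we show that, for the same equation, the cone has no edge. The exchange interaction has no limit at zero momentum transfer, and this singularity acts on a particle-hole pair as a two-dimensional $1/r^2$ potential with zero angular average. Such potentials are known to bind infinitely many states however weak they are, as for a charge in the field of a planar dipole [13,14]. The counting of their levels goes back to Refs. [15,16]. Our contribution is to find this structure in the zero sound equation, to control the reduction at finite coupling, and to solve it at weak coupling. An infinite family of modes has also been reported for critical Fermi surfaces with collisions [17], which is a different setting.

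Section II establishes the properties of the Fermi surface that we need. Section III states and proves the results on zero sound, and then compares them with the earlier calculations. Section IV concludes.

## II. Smoothness of the Fermi surface

We consider identical fermions of mass $m$ and density $k_F^3/6\pi^2$, with dipole moment $d$ along $z$. In units $\hbar=m=k_F=1$ the only parameter is $D=md^2k_F/\hbar^2$, and the interaction in momentum space is

$$\tilde V(\mathbf k)=4\pi D\left(\cos^2\theta_{\mathbf k}-\tfrac13\right),\tag{1}$$

where $\theta_{\mathbf k}$ is the polar angle of $\mathbf k$. For any two nonzero vectors,

$$|\cos^2\theta_{\mathbf a}-\cos^2\theta_{\mathbf b}|\le 4|\mathbf a-\mathbf b|/|\mathbf a|.\tag{2}$$

A Hartree–Fock equilibrium is a Fermi sea $\Omega$ of volume $4\pi/3$ such that

$$\Omega=\{\epsilon<\mu\},\qquad \epsilon=\frac{k^2}{2}+\Sigma,\qquad \Sigma(\mathbf k)=-\int_\Omega\frac{d^3k'}{(2\pi)^3}\tilde V(\mathbf k-\mathbf k').\tag{3}$$

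We call it *regular* if $\mathbf v=\nabla\epsilon$ vanishes nowhere on the Fermi surface $S=\{\epsilon=\mu\}$. The kinetic equation presupposes this. We call it *spheroidal* if, in addition, it is invariant under rotations about $z$ and under $k_z\to-k_z$, and $S$ is convex with positive curvature. The surfaces computed in Ref. [6] are close to prolate ellipsoids.

Because $\tilde V$ is singular, the smoothness of $\mathbf v$ has to be checked. Below, $C$ denotes constants, and $C^{n,1/2}$ denotes functions whose $n$th derivatives are Hölder continuous with exponent $1/2$.

**Lemma.** *(a) For a regular equilibrium, both $S$ and the restriction of $\mathbf v$ to $S$ are of class $C^{2,1/2}$.*

*(b) For small $D$ there is exactly one equilibrium, and it is spheroidal. Its surface is $\mathbf k=R(\hat{\mathbf n})\hat{\mathbf n}$, where $R-1$ and $\mathbf v-\hat{\mathbf n}$ are $O(D)$ in the $C^2$ norm on the unit sphere.*

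*Proof.* (a) Suppose a kernel satisfies $|J|\le C|\mathbf k-\mathbf k'|^{-2}$ and $|\nabla_{\mathbf k}J|\le C|\mathbf k-\mathbf k'|^{-3}$. Splitting the integral at $|\mathbf k-\mathbf k'|=2|\mathbf h|$ shows that $\int_\Omega J\,d^3k'$ changes by $O(|\mathbf h|\ln|\mathbf h|^{-1})$ under a small shift $\mathbf h$ of $\mathbf k$.

Each second derivative of $\Sigma$ has the form $\int_\Omega J_0(\mathbf k-\mathbf k')\,d^3k'$, with $J_0$ homogeneous of degree $-2$ and smooth away from the origin. Hence $\epsilon$ and $S$ are $C^{2,1/2}$.

To gain one more derivative along $S$, we use a device from the theory of vortex patches [18]. For constant $\mathbf e$, the field $\mathbf X=\mathbf e\times\nabla\epsilon$ is $C^1$ and divergence free, and its flow preserves $\Omega$. Moving $\mathbf k$ and $\mathbf k'$ together along this flow gives

$$\mathbf X\cdot\nabla\int_\Omega J_0(\mathbf k-\mathbf k')\,d^3k'=\int_\Omega[\mathbf X(\mathbf k)-\mathbf X(\mathbf k')]\cdot\nabla J_0(\mathbf k-\mathbf k')\,d^3k'.$$

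The kernel on the right again satisfies the two bounds, and the fields $\mathbf X$ span the tangent planes of $S$. So the Hessian of $\epsilon$ is $C^{1,1/2}$ along $S$, which proves (a).

(b) For any set $\Omega$ of volume $4\pi/3$, $\Sigma$ and its first two derivatives are uniformly $O(D)$. Thus $\epsilon$ is uniformly convex for small $D$. Map $\Omega$ to the sublevel set of $\epsilon$ with the same volume.

If two sets have a symmetric difference of volume $V$, their self-energies differ by at most $CDV$, and so do the two chemical potentials. Their images therefore have a symmetric difference of volume at most $CDV$. The map is a contraction, and its unique fixed point inherits the symmetries of Eq. (3). The $C^2$ estimates follow by differentiating $R^2/2+\Sigma=\mu$ and noting that the bounds on $\Sigma$ in (a) are proportional to $D$. ∎

## III. Zero Sound

Consider a wave with direction $\hat{\mathbf q}$, polar angle $0\le\alpha\le\pi/2$ and speed $s=\omega/q$. Write $u(\mathbf k)=\mathbf v\cdot\hat{\mathbf q}$ and $d\sigma=dS/[(2\pi)^3|\mathbf v|]$. The collisionless equation of Ref. [6] for the deformation $\nu$ of the Fermi surface is

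$$(s-u)\,\nu=u\,F\nu,\qquad (F\nu)(\mathbf k)=\oint F(\mathbf k,\mathbf k')\,\nu(\mathbf k')\,d\sigma',\tag{4}$$

$$F(\mathbf k,\mathbf k')=\tilde V(\mathbf q)-\tilde V(\mathbf k-\mathbf k')=4\pi D\left(\cos^2\alpha-\cos^2\theta_{\mathbf k-\mathbf k'}\right).\tag{5}$$

An undamped mode is a solution in $L^2(d\sigma)$ with $s>v_c\equiv\max_Su$. Note that $v_c>0$, since $S$ is closed. We write the speeds of these modes as $v_c+\delta_n$, with $\delta_0\ge\delta_1\ge\dots$, and let $N(\delta)$ be the number of modes with $\delta_n>\delta$.

The gas is *stable* if $G=1+F$ is a positive definite operator, so that every deformation costs energy. This holds for small $D$, because $\|F\|=O(D)$. Numerically, the instability sets in at $D\approx4$ [6].

Let $\mathbf k_0$ be a *fastest point*, that is, a point where $u=v_c$. Let $\beta$ be the polar angle of $\mathbf v_0=\mathbf v(\mathbf k_0)$. Near $\mathbf k_0$ we use Cartesian coordinates $\mathbf x=(x_1,x_2)$ in the tangent plane, with $x_1$ along the projection of the $z$ axis.

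**Result 1 (no critical angle).** *Let $D>0$, and let the equilibrium be regular and stable. If $\sin\beta\neq0$ at some fastest point, there are infinitely many undamped modes. This is the case for every such equilibrium at $\alpha=\pi/2$, and for every spheroidal one at all $0<\alpha\le\pi/2$. A spheroidal equilibrium also has at least one undamped mode at $\alpha=0$.*

**Result 2 (geometric accumulation).** *Let the equilibrium be spheroidal and stable. Suppose that the fastest point is unique and nondegenerate, as it is for small $D$. By mirror symmetry, $v_c-u\simeq\frac12(h_1x_1^2+h_2x_2^2)$ with $h_i>0$. Define*

$$W(\phi)=\frac{2Dv_c\sin^2\beta}{\pi|\mathbf v_0|}\;\frac{h_1\cos^2\phi-h_2\sin^2\phi}{(h_1\cos^2\phi+h_2\sin^2\phi)^2}.\tag{6}$$

*Let $-\kappa_j^2$ be the negative eigenvalues of $-d^2/d\phi^2-W$ on the circle, and put $\kappa=\sum_j\kappa_j$. Then, as $\delta\to0$,*

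$$N(\delta)=\frac{\kappa}{2\pi}\ln\frac1\delta+O(1).\tag{7}$$

*For $\alpha>0$ we have $\kappa>0$, and $\delta_ne^{2\pi n/\kappa}$ stays between two positive constants. For $\alpha=0$ the number of modes is finite.*

**Result 3 (weak interactions).** *Fix $0<\alpha\le\pi/2$ and $n\ge0$. As $D\to0$,*

$$\ln\frac1{\delta_n}=\frac{\Lambda_n(\alpha)}{D}+O(1),\qquad \Lambda_n=\frac{2\sqrt2\,\pi}{\sin^2\alpha}\left[n\pi+\operatorname{arccot}\frac{\sqrt2\,(3\cos^2\alpha-1)}{\sin^2\alpha}\right],\tag{8}$$

*where $\operatorname{arccot}$ takes values in $(0,\pi)$. For $\alpha=0$ and $n=0$ the same holds with $\Lambda_0=\pi$.*

The exponent of the fastest mode is thus finite in all directions:

| $\alpha$ | $0$ | $0.6$ | $\pi/4$ | $\arccos(1/\sqrt3)$ | $\pi/2$ |
|---|---|---|---|---|---|
| $\Lambda_0$ | 3.14 | 5.9 | 10.9 | 20.9 | 22.4 |

***A variational principle:*** As in Mermin's existence argument [2], it is best to work with the scattering amplitude. Equation (4) reads $s\nu=uG\nu$, and $uG$ is similar to the self-adjoint operator $H=G^{1/2}uG^{1/2}$. Since $F$ is compact, $H-u$ is compact. The spectrum of $H$ above $v_c$ therefore consists of isolated eigenvalues.

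Call the largest dimension of a subspace on which a quadratic form is negative its *index*. By the min-max principle, $N(\delta)$ is the index of $s-H$ at $s=v_c+\delta$. Evaluating this form on $G^{-1/2}\psi$, we see that for $\delta\ge0$, $N(\delta)$ is the index of

$$Q_\delta[\psi]=\oint(s-u)|\psi|^2d\sigma-s\langle\psi,A\psi\rangle,\qquad A=1-G^{-1}=F-B,\qquad B=FG^{-1}F.\tag{9}$$

The kernel $B$ is milder than $F$. By Eq. (2),

$$|F(\mathbf k,\mathbf k'')-F(\mathbf k',\mathbf k'')|^2\le C\,|\mathbf k-\mathbf k'|/|\mathbf k-\mathbf k''|,$$

and the right side is integrable over $\mathbf k''\in S$. Hence $B$ is bounded and Hölder continuous with exponent $1/2$ in each argument.

When $\mathbf k$ and $\mathbf k'$ both approach $\mathbf k_0$, their difference becomes tangent to $S$. Then $F$ reduces to $f(\mathbf x-\mathbf x')$, where

$$f(\mathbf x)=4\pi D\left(\cos^2\alpha-\sin^2\beta\,\frac{x_1^2}{x^2}\right).$$

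The two-dimensional Fourier transform of $x_1^2/x^2$ is $2\pi\,\partial_1^2\ln y$ away from the origin. So for $\mathbf y\neq0$, with azimuth $\phi_y$,

$$\int e^{i\mathbf x\cdot\mathbf y}f(\mathbf x)\,d^2x=8\pi^2D\sin^2\beta\;\frac{\cos2\phi_y}{y^2}.\tag{10}$$

Up to a constant factor, this is the dipolar potential integrated along the direction of $\mathbf v_0$. It is the inverse-square potential mentioned in the Introduction.

***Proof of Result 1:*** Suppose $\sin\beta\ne0$. On a small coordinate disc write $d\sigma=\rho_x(\mathbf x)\,d^2x$. By the Lemma, $v_c-u\le Cx^2$ there.

Let $\Psi(\mathbf y)$ be smooth, with compact support not containing $\mathbf y=0$. Its unitary Fourier transform $\hat\Psi$ decays rapidly and has zero integral. Take

$$\psi_\eta(\mathbf x)=\eta^{-2}\,\hat\Psi(\mathbf x/\eta)/\rho_x(\mathbf x)$$

on the disc, and zero elsewhere. As $\eta\to0$, the three parts of $Q_0$ behave as follows.

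- The first term of Eq. (9) is at most $C\int x^2|\hat\Psi|^2d^2x=C\int|\nabla\Psi|^2d^2y$.
- $F\psi_\eta$ is bounded and tends almost everywhere to $F(\mathbf k,\mathbf k_0)\int\hat\Psi=0$. Hence $\langle\psi_\eta,B\psi_\eta\rangle\to0$.
- By dominated convergence, $\langle\psi_\eta,F\psi_\eta\rangle\to\iint\hat\Psi^*(\mathbf x)f(\mathbf x-\mathbf x')\hat\Psi(\mathbf x')\,d^2x\,d^2x'$.

With Eq. (10) and $c=8\pi^2Dv_c\sin^2\beta>0$, we obtain

$$\limsup_{\eta\to0}Q_0[\psi_\eta]\le\int\left(C|\nabla\Psi|^2-c\,\frac{\cos2\phi_y}{y^2}|\Psi|^2\right)d^2y,\tag{11}$$

uniformly on any finite-dimensional space of functions $\Psi$.

Now choose $\Psi=\xi(t)(1+\zeta\cos2\phi_y)$, with $t=\ln y$ and $\zeta=c/4C$. The right side of Eq. (11) becomes

$$\pi C(2+\zeta^2)\int|\xi'|^2dt-\frac{\pi c^2}{4C}\int|\xi|^2dt.$$

This is negative for a sufficiently wide bump $\xi$, and hence on the span of any number of disjoint translates of it. Therefore $N(0)=\infty$.

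It remains to check when $\sin\beta\ne0$. At $\alpha=\pi/2$ this follows from $\mathbf v_0\cdot\hat{\mathbf q}=v_c>0$. On a spheroidal surface, $\mathbf v$ is parallel to $z$ only at the poles. There the derivative of $u$ along the horizontal component of $\hat{\mathbf q}$ is $\partial_1^2\epsilon\,\sin\alpha$, and $\partial_1^2\epsilon>0$ because the curvature is positive. So a pole is never a fastest point when $\alpha>0$.

Finally let $\alpha=0$. We may assume that $\mathbf k_0$ is the north pole, since otherwise the argument above applies. Let $\bar{\mathbf k}$ be the mirror image of $\mathbf k$ under $k_z\to-k_z$. On functions even or odd under this reflection, $F$ acts on the upper half of $S$ through the kernels $F_\pm=F(\mathbf k,\mathbf k')\pm F(\mathbf k,\bar{\mathbf k}')$.

Both kernels are nonnegative, because $F=4\pi D\sin^2\theta_{\mathbf k-\mathbf k'}$ and the chord $\mathbf k-\bar{\mathbf k}'$ is steeper than $\mathbf k-\mathbf k'$. Also $u\ge0$ on the upper half. So on even functions $(uG)^2$ acts as the positivity-preserving operator $\mathcal M=u(1+F_-)u(1+F_+)$.

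On a small polar cap, $u^2F_+\ge c'>0$. For $\lambda>v_c^2$, let $\psi=(\lambda-u^2)^{-1}$ on the cap and $\psi=0$ elsewhere. The integral of $\psi$ diverges as $\lambda\downarrow v_c^2$, so we can choose $\lambda$ with $c'\int\psi\,d\sigma\ge1$. Then $\mathcal M\psi\ge u^2\psi+1=\lambda\psi$ on the cap, and so $\mathcal M\psi\ge\lambda\psi$ everywhere. Iterating shows that the spectral radius of $\mathcal M$ exceeds $v_c^2$. The reflection reverses the sign of $H$, so $H$ has an eigenvalue above $v_c$. ∎

***Proof of Result 2:*** We show that $Q_\delta$ has the same index as a planar Schrödinger operator, up to an error bounded in $\delta$. We use repeatedly that imposing $M$ linear constraints changes an index by at most $M$.

*Step 1: coordinates.* Put $T=v_c-u$, $\tilde x_i=(h_i/2)^{1/2}x_i$ and $\mathbf p=\tilde{\mathbf x}\,T^{1/2}/\tilde x$, so that $T=p^2$ exactly. By the Lemma, $\partial\mathbf p/\partial\tilde{\mathbf x}=1+O(\tilde x^{1/2})$, and the second derivatives of $\mathbf p$ are $O(\tilde x^{-1/2})$. On a small disc $P=\{p<p_0\}$, the parametrization $\mathbf k(\mathbf p)$ is therefore $C^{1,1/2}$, and $d\sigma=\rho\,d^2p$ with $\rho$ positive and $C^{0,1/2}$. Choose $p_0<1$ so that $u\ge2v_c/3$ on $P$, and $T\ge p_0^2$ on the rest $S'$ of the surface.

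Represent $\psi$ by $\chi=\rho^{1/2}\psi$ on $P$ and by its restriction $\psi'$ to $S'$. Multiply $Q_\delta$ by $v_c/s$. Let $\chi$ extend over the whole plane, adding the positive term $\int_{p>p_0}(p^2+\delta)|\chi|^2d^2p$. These changes leave the index unaltered, and give the form

$$\int\big(p^2+\tilde\delta(\mathbf p)\big)|\chi|^2d^2p+\int_{S'}(T+\delta u/s)|\psi'|^2d\sigma-a[\chi,\psi'].\tag{12}$$

Here $\delta/2\le\tilde\delta\le\delta$ for small $\delta$. The form $a$ has the kernel $v_c\sqrt{\rho\rho'}A$, with the conventions $\rho=1$ on $S'$ and $\rho=0$ for $p>p_0$.

*Step 2: the local potential.* Let $w(\mathbf p)=v_c\rho(0)f(\mathbf x)$, where now $x_i=(2/h_i)^{1/2}p_i$. Let $\vartheta$ be a smooth radial cutoff of compact support, equal to 1 for $p\le2p_0$. On the Fourier transform $\Psi(\mathbf r)$ of $\chi$, convolution with $w\vartheta$ acts as a bounded real potential $U(\mathbf r)$.

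We have $\rho(0)\,d^2p=d^2x/[(2\pi)^3|\mathbf v_0|]$, and the transform of $w(1-\vartheta)$ decays rapidly. So Eq. (10), with $y_i=(h_i/2)^{1/2}r_i$, gives

$$U(\mathbf r)=W(\phi)/r^2+O(r^{-3}).\tag{13}$$

*Step 3: the remainder.* Let $E$ be the kernel of $a$ minus $(w\vartheta)(\mathbf p-\mathbf p')$, the latter taken to be zero if either argument lies in $S'$. Let $\mathsf z$ denote any point of the plane or of $S'$. We claim that

$$|E(\mathbf p,\mathsf z)-E(0,\mathsf z)|\le Cp^{1/3}\qquad(\mathbf p\in P).\tag{14}$$

For $\mathsf z\notin P$ and $p<p_0/2$, this follows from Eq. (2) and the Hölder continuity of $\rho$ and $B$. For $p\ge p_0/2$ it follows because $E$ is bounded.

For $\mathsf z=\mathbf p'\in P$, the part of $E$ containing $B$ is again Hölder continuous. The other part is $E_1=v_c\sqrt{\rho\rho'}F-w$, and we set $E_1(0,0)=0$. Equation (2) gives two bounds:

$$|E_1(\mathbf p,\mathbf p')|\le C\max(p,p')^{1/2},\qquad |E_1(\mathbf p,\mathbf p')-E_1(0,\mathbf p')|\le C\left(p/p'+p^{1/2}\right).$$

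The first holds because the chord $\mathbf k(\mathbf p)-\mathbf k(\mathbf p')$ differs from its linearization at the origin by a relative amount $O(\max(p,p')^{1/2})$. Using the first bound for $p'\le p^{2/3}$ and the second otherwise proves Eq. (14).

Now impose the constraint $\int_P\chi\,d^2p=0$. With $1_P$ the indicator of $P$, the form of $E$ then equals that of

$$\tilde E(\mathsf z,\mathsf z')=E(\mathsf z,\mathsf z')-1_P(\mathsf z)E(0,\mathsf z')-E(\mathsf z,0)1_P(\mathsf z')+E(0,0)1_P(\mathsf z)1_P(\mathsf z').$$

By Eq. (14) and symmetry, $|\tilde E|\le Cp^{1/3}$ if the first argument is in $P$, and $|\tilde E|\le C(pp')^{1/6}$ if both are.

Write $\chi=(\mathbf p/p^2)\cdot\mathbf p\chi$, and note that $\mathbf p\chi$ is the transform of $-i\nabla\Psi$. On the plane, $\tilde E$ acts on $\mathbf p\chi$ through the matrix kernel $I_{ij}=p_i\tilde E\,p'_j/(p^2p'^2)$. This kernel vanishes when $|\mathbf p-\mathbf p'|$ is large, and

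$$|I|^2\le C\min(p^{-5/3},p^{-2})\,\min(p'^{-5/3},p'^{-2}).\tag{15}$$

Its singularities lie on the sets $p=0$, $p'=0$, $\mathbf p=\mathbf p'$, $p=p_0$ and $p'=p_0$.

By Eq. (15), the points within a distance $\ell$ of these sets, or outside the ball of radius $1/\ell$ in $\mathbb R^4$, contribute $O(\ell^{1/3})$ to $\int|I|^2$. At the other points, a shift by $\mathbf h\in\mathbb R^4$ with $|\mathbf h|<\ell/2$ changes $I$ by at most $C|\mathbf h|^{1/2}$ times a fixed power of $1/\ell$. Taking $\ell$ to be a small power of $|\mathbf h|$, we find that $\|I(\cdot+\mathbf h)-I\|_2$ is bounded by a positive power of $|\mathbf h|$.

Hence $I$ lies in the Sobolev space $H^\gamma$ for some $0<\gamma\le1$. Its Fourier transform thus remains square integrable when multiplied by $(1+r^2)^{\gamma/4}(1+r'^2)^{\gamma/4}$. The same argument, with shifts in $\mathbf p$ alone, applies to the block joining the plane to $S'$. The block on $S'\times S'$ is a bounded kernel.

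It follows that the form of $\tilde E$ is a Hilbert–Schmidt form in the vector $\big((1+r^2)^{-\gamma/4}\nabla\Psi,\ \psi'\big)$. For any $\eta>0$, finitely many further constraints, independent of $\delta$, therefore ensure that

$$|\tilde E[\chi,\psi']|\le\eta\int(1+r^2)^{-\gamma/2}|\nabla\Psi|^2d^2r+\eta\int_{S'}|\psi'|^2d\sigma.\tag{16}$$

*Step 4: counting.* Take $\eta=p_0^2/4$. After Eq. (16) is inserted in Eq. (12), the terms in $\psi'$ are positive and decoupled for small $\delta$. Up to $O(1)$, $N(\delta)$ then lies between the indices of the two forms

$$\int\left[c_\pm|\nabla\Psi|^2+(\delta_\pm-U)|\Psi|^2\right]d^2r,\qquad c_\pm=1\pm\eta(1+r^2)^{-\gamma/2},$$

where $\delta_+=\delta$ and $\delta_-=\delta/2$. The substitution $\Psi\to c_\pm^{-1/2}\Psi$ removes $c_\pm$ from the gradient term. It changes $U$ by a bounded term that is $O(r^{-2-\gamma})$, and $\delta$ by a bounded factor.

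The rest follows the method of Refs. [15,16]. Insert a Dirichlet or Neumann condition at $r=1$ to get lower and upper bounds on the index. The disc $r<1$ contributes $O(1)$. Outside it, set $t=\ln r$ and $L=\frac12\ln(1/\delta)$, and expand in the eigenfunctions of $-d^2/d\phi^2-W$, with eigenvalues $a_j$. The form is then bounded above and below by sums of

$$\int_0^\infty\left[|\xi'|^2+\left(a_j\pm Ce^{-\gamma t}+C_\pm e^{2(t-L)}\right)|\xi|^2\right]dt,\qquad C_\pm>0.$$

There are three kinds of channel.

- Those with $a_j>C$, which are all but finitely many, contribute nothing.
- Any other channel with $a_j\ge0$ contributes $O(1)$, since the potential $-Ce^{-\gamma t}$ binds finitely many states.
- For $a_j=-\kappa_j^2$, divide the half-line at $t=L$. The part $t>L$ contributes $O(1)$. On $[0,L]$ the two exponentials have bounded integrals, so the Prüfer phase of the zero-energy solution advances by $\kappa_jL+O(1)$. By Sturm's theorem the index is $\kappa_jL/\pi+O(1)$.

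Summing over channels proves Eq. (7).

The angular factor in Eq. (6) is the derivative of $\sin\phi\cos\phi/(h_1\cos^2\phi+h_2\sin^2\phi)$, so $W$ has zero mean. For $\alpha>0$, $W$ does not vanish identically. A constant function then has zero energy without being an eigenfunction, so the lowest $a_j$ is negative and $\kappa>0$. For $\alpha=0$, a unique fastest point must be the pole, so $W=0$ and $\kappa=0$. ∎

***Proof of Result 3:*** By part (b) of the Lemma, $u$ has a unique nondegenerate maximum, at $\hat{\mathbf n}_0=\hat{\mathbf q}+O(D)$, and $v_c=1+O(D)$. Uniformly on the sphere, with solid angle element $do$,

$$v_c-u=(1-\hat{\mathbf n}\cdot\hat{\mathbf n}_0)[1+O(D)],\qquad d\sigma=\frac{do}{(2\pi)^3}[1+O(D)],$$

$$A=4\pi D\left[\cos^2\alpha-\cos^2\theta_{\hat{\mathbf n}-\hat{\mathbf n}'}+O(D)\right].$$

The last line uses Eq. (2) and $B=O(D^2)$.

By Eq. (9), $N(\delta)$ is the number of eigenvalues above 1 of the Birman–Schwinger operator $K=s(s-u)^{-1/2}A(s-u)^{-1/2}$. Put $\delta=e^{-2L}$, and keep $DL$ between two positive constants. Label points by $t\ge0$, defined by $|\hat{\mathbf n}-\hat{\mathbf n}_0|=2e^{-t}$, and by the azimuth $\phi$ about $\hat{\mathbf n}_0$. Then $1-\hat{\mathbf n}\cdot\hat{\mathbf n}_0=2e^{-2t}$ and $do=4e^{-2t}dt\,d\phi$. With respect to the measure $dt\,d\phi/2\pi$, the kernel of $K$ is

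$$g\,b(t)\left[\cos^2\alpha-\cos^2\theta_{\hat{\mathbf n}-\hat{\mathbf n}'}+O(D)\right]b(t'),\qquad g=\frac{2D}{\pi},\qquad b=\left(1+\tfrac12e^{2(t-L)}\right)^{-1/2}.$$

When $t$ and $t'$ are well separated, the direction of the chord is set by the point farther from $\hat{\mathbf n}_0$. Let $\phi_<$ be the azimuth of that point, the one with the smaller $t$. By Eq. (2), the bracket equals

$$j(\phi_<)+O\!\left(e^{-|t-t'|}+e^{-\min(t,t')}+D\right),\qquad j(\phi)=\cos^2\alpha-\sin^2\alpha\cos^2\phi.$$

Let $K_0$ have the kernel $g\,j(\phi_<)$ for $0\le t,t'\le L$, and zero otherwise. The function $b$ differs from the indicator of $[0,L]$ by a function of bounded $L^1$ norm. Hence the kernel of $K_1=K-K_0$ satisfies

$$\sup|K_1|=O(D),\qquad \iint|K_1|=O(DL+D^2L^2)=O(1),\qquad\text{and so}\quad\|K_1\|^2=O(D).\tag{17}$$

The operator $K_0$ can be diagonalized exactly. Put $\tau=t/L$, write a nonzero eigenvalue as $gL\lambda$, and denote averages over $\phi$ by a bar. An eigenfunction $\varphi$ obeys

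$$\lambda\varphi=jY+Z,\qquad Y(\tau)=\int_\tau^1\overline{\varphi}\,d\tau',\qquad Z(\tau)=\int_0^\tau\overline{j\varphi}\,d\tau'.$$

This is equivalent to

$$-\lambda Y'=\bar jY+Z,\qquad \lambda Z'=\overline{j^2}\,Y+\bar jZ,\qquad Z(0)=Y(1)=0.$$

It follows that $\lambda^2Y''=-\Delta^2Y$, where $\Delta^2=\overline{j^2}-\bar j^{\,2}$. Explicitly,

$$\bar j=\tfrac12(3\cos^2\alpha-1),\qquad \Delta=\frac{\sin^2\alpha}{2\sqrt2}.$$

The condition $Z(0)=0$ gives $Y\propto\cos(\Delta\tau/\lambda)-(\bar j/\Delta)\sin(\Delta\tau/\lambda)$. The condition $Y(1)=0$ then shows that the positive eigenvalues are simple and satisfy

$$\frac{\Delta}{\lambda_n}=n\pi+\operatorname{arccot}\frac{\bar j}{\Delta},\qquad n=0,1,2,\dots\tag{18}$$

For $\alpha=0$ we have instead $Y\propto1-\tau/\lambda$, and the only nonzero eigenvalue is $\lambda_0=1$.

The normalized $n$th eigenfunction of $K_0$ is uniformly $O(L^{-1/2})$. By Eq. (17), the first-order shift of its eigenvalue due to $K_1$ is therefore $O(D)$. The eigenvalue is separated from the others by a gap of order one, so the remaining shift is $O(\|K_1\|^2)=O(D)$.

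Thus the $n$th eigenvalue of $K$ is $gL\lambda_n+O(D)$. For a large enough constant $C$, it is above 1 at $L=1/(g\lambda_n)+C$ and below 1 at $L=1/(g\lambda_n)-C$. Since $N(\delta)$ is monotonic, $\ln(1/\delta_n)=2/(g\lambda_n)+O(1)$. With Eq. (18), this is Eq. (8). ∎

***Comparison with earlier results:*** For a weak constant Landau parameter $F_0$, a mode exists only if $F_0>0$, and then $\ln(1/\delta)\simeq2/F_0$ [1]. Equation (18) reproduces this in the limit $\Delta\to0$, with $F_0=g\bar j$. When $\Delta\ne0$, however, the sign of $\bar j$ merely shifts a phase. This is why the analogy with an attractive isotropic liquid, used in Ref. [6], fails. At $\alpha=\pi/2$ the kernel $F$ is nowhere positive, yet there are infinitely many modes.

Results 2 and 3 also check each other. For small $D$, $W\simeq(2D/\pi)\sin^2\alpha\cos2\phi$, and second-order perturbation theory gives $\kappa\simeq D\sin^2\alpha/(\sqrt2\pi)$. The resulting spacing $2\pi/\kappa$ equals $(\Lambda_{n+1}-\Lambda_n)/D$.

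It is also clear how the modes could be missed. Truncation to a few harmonics gives $A$ finite rank, which removes the singularity and allows only finitely many modes. On a grid, the difficulty is that a mode with gap $\delta$ has angular structure on the scale $\sqrt{2\delta}$. A spacing of $\pi/64$, as in Ref. [6], resolves only $\ln(1/\delta)\lesssim6.7$. At $D=1$ the leading term of Eq. (8) reaches this value at $\alpha\approx0.65$, close to the reported critical angle of $0.6$. This comparison is only indicative, because it omits the $O(1)$ term.

***Experimental prospects:*** The following are estimates rather than proofs. A mode can be distinguished from the continuum only if $T/T_F$ and $q/k_F$ are small compared with its gap, where $T$ is now the temperature. The normal phase also requires $T>T_c\approx1.44\,T_F\exp(-\pi^3/4D)$ [19].

At weak coupling both conditions can be met only if $\Lambda_n(\alpha)<\pi^3/4$. By Eq. (8), this selects $n=0$ and $\alpha\lesssim0.69$. An experiment in this regime should therefore still see a cone. Its opening is set by the competition between the gap and the temperature, and Eq. (8) predicts how it widens on cooling. The modes with $n\ge1$ would be very hard to observe.

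## IV. Conclusions

We have shown that the zero sound equation of a three-dimensional dipolar Fermi gas has no critical angle. In every direction other than that of the dipoles, the exchange singularity produces an infinite sequence of undamped modes. They accumulate at the continuum according to Eq. (7), and at weak coupling their gaps are given by Eq. (8) up to a bounded factor.

For small $D$, all hypotheses on the equilibrium have been proved. At larger $D$ the results apply whenever the equilibrium has the stated shape and is stable, as the numerical work of Ref. [6] indicates for $D\lesssim4$. Result 2 also requires a unique, nondegenerate fastest point.

All the proofs concern Hartree–Fock theory at zero temperature and long wavelength. We have not computed the prefactor of the gap. In the contact gas, that prefactor is known to be strongly modified by second-order corrections to the interaction [20].
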